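\documentclass[11pt,twoside]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ha}{h_{\ba}}
\newcommand{\ra}{\rho_{\ba}}
\newcommand{\Hc}{\cH^{\sigma}_{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lcm}{\operatorname{lcm}}

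\begin{document}

\title{Diophantine approximation with perfect squares\\ for arbitrary
approximating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Small denominators make the solvability of a periodic boundary value
problem depend on the arithmetic of the periods. For the wave equation in
$n\ge2$ space dimensions the denominators are
$a_1^2x_1+\dots+a_n^2x_n-b^2$, where the $a_i$ and $b$ are integers and the
$x_i$ are determined by the periods. Beresnevich, Dodson, Kristensen and
Levesley \cite{BDKL} found the Lebesgue and Hausdorff measures of the set
of $\bx$ for which these numbers are infinitely often smaller in modulus
than $\psi(\max|a_i|)$, where $\psi$ is monotonic. In this paper we remove
monotonicity from both of their theorems. We also allow an arbitrary
function of the whole vector $(a_1,\dots,a_n)$. In this generality we
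determine the exceptional set up to Lebesgue measure zero and compute its
Hausdorff dimension. It obeys a zero--one law when $n=2$, but it can have
any measure between $0$ and $1$ when $n\ge3$.

Harrap, Hussain and Kristensen \cite{HHK} extended the case $n=2$ of
\cite{BDKL} to other powers, again for monotonic functions of a height.
Much more is known for linear forms. Monotonicity cannot be dropped from
Khintchine's theorem \cite{DS}, and the correct criteria, conjectured by
Duffin and Schaeffer and by Catlin, were established by Koukoulopoulos and
Maynard \cite{KM}. In two or more variables monotonicity is unnecessary
\cite{BV}, and Ram\'{\i}rez \cite{Ram} proved the Duffin--Schaeffer and
Catlin conjectures for arbitrary functions of the coefficient vector. That
theory rests on the exact independence of the sets attached to
non-parallel vectors, which is lost when $b$ is replaced by $b^2$. Indeed,
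we shall see that the direct analogue of Ram\'{\i}rez's theorem for squares
is false. Our main tool is a version of the Koukoulopoulos--Maynard theorem
in which intervals are replaced by arbitrary Borel sets, dilated by a
generic factor (Proposition~\ref{p:leb}).

The Diophantine problem is derived in \S\ref{s:wave} and the results are
stated in \S\ref{s:results}. The three theorems are proved in
\S\S\ref{s:t1}--\ref{s:t3} and the corollaries in \S\ref{s:cor}.

We write $f\ll g$ when $f\le Cg$ for a constant $C$, and $f\asymp g$ when
$f\ll g\ll f$. Implied constants may depend on $n$ and on the parameters
$\ve,\sigma,\tau$ introduced below. The letter $p$ denotes a prime and
$\varphi$ is Euler's function.

\section{Estimates for the wave equation and a related Diophantine problem}
\label{s:wave}

Let $u$ be a smooth function on $\R^{n+1}$ with periods
$\alpha_1,\dots,\alpha_n$ in the space variables and period $\beta$ in
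time, and put $f=\partial_t^2u-\Delta u$. With $\delta_i=\beta^2/\alpha_i^2$
and $\ba^2=(a_1^2,\dots,a_n^2)$, the Fourier coefficients of $u$ and $f$ are
related by
\[
f_{\ba,b}=\frac{4\pi^2}{\beta^2}\,(\ba^2\cdot\bd-b^2)\,u_{\ba,b},
\qquad(\ba,b)\in\Z^{n+1}.
\]
Given a weight $\Psi\ge0$, one may ask whether there is a constant $C$ such
that
\begin{equation}\label{e:apriori}
\sum_{\ba\ne\mathbf0,\ b}\Psi(|a_1|,\dots,|a_n|)^2\,|u_{\ba,b}|^2
\le C\sum_{\ba,\,b}|f_{\ba,b}|^2\qquad\text{for all such }u.
\end{equation}
Testing on single frequencies shows that this holds if and only if, for
some $c>0$,
\begin{equation}\label{e:lower}
|\ba^2\cdot\bd-b^2|\ge c\,\Psi(\ba)\qquad\text{for all }
(\ba,b)\in\Z_{\ge0}^{n+1}\text{ with }\ba\ne\mathbf0 .
\end{equation}
The results of \cite{BDKL} concern monotonic weights depending only on
$\max|a_i|$. Anisotropic weights, and weights supported on a sparse set of
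frequencies, lead to the more general problem studied here.

\section{Statement of results}\label{s:results}

Let $n\ge2$ and $\cA=\Z_{\ge0}^n\setminus\{\mathbf0\}$, and let
$\Psi:\cA\to[0,\infty)$ be any function. Lebesgue measure is denoted by
$|\cdot|$, and $B(\cdot,r)$ is an open ball or interval of radius $r$, empty
if $r=0$. Define $W_n(\Psi)$ to be the set of $\bx\in[0,1]^n$ for which
\begin{equation}\label{e:main}
|\ba^2\cdot\bx-b^2|<\Psi(\ba)
\end{equation}
has infinitely many solutions $(\ba,b)\in\cA\times\Z_{\ge0}$. Define
$W_n^*(\Psi)$ in the same way, counting only solutions with
$\gcd(\ba,b)=1$. Put
\[
\ha=\max_ia_i,\qquad \bv_\ba=\frac{\ba^2}{\ha^2},\qquad
\ra=\frac{\Psi(\ba)}{\ha^2},\qquad I_\ba(\bx)=B(\bv_\ba\cdot\bx,\ra),
\]
so that \eqref{e:main} reads $(b/\ha)^2\in I_\ba(\bx)$. Our criterion
involves the series
\[
\Sigma_\Psi(\bx)=\sum_{q=1}^\infty\varphi(q)\,|E_q(\bx)|,
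\qquad\text{where}\qquad
E_q(\bx)=\bigcup_{\ba\,:\,q\mid\ha}I_\ba(\bx).
\]
Let $E_q^*$ and $\Sigma^*_\Psi$ be obtained by restricting the union to those
$\ba$ with $\gcd(\ha/q,\ba)=1$.

\begin{theorem}\label{t1}
For almost every $\bx\in[0,1]^n$,
\[
\bx\in W_n(\Psi)\iff\Sigma_\Psi(\bx)=\infty
\qquad\text{and}\qquad
\bx\in W^*_n(\Psi)\iff\Sigma^*_\Psi(\bx)=\infty .
\]
For $n=2$ the criterion does not depend on the point:
\[
|W_2(\Psi)|=\begin{cases}0,&\Sigma_\Psi(1,1)<\infty,\\[1ex]
1,&\Sigma_\Psi(1,1)=\infty,\end{cases}
\]
and likewise for $W_2^*(\Psi)$ and $\Sigma_\Psi^*(1,1)$.
\end{theorem}

For $n=1$ the series would be $2\sum\varphi(q)\sup_{q\mid h}\Psi(h)/h^2$, which
is Catlin's. To state the Hausdorff theory, write $\Hc$ for Hausdorff content
(see \S\ref{s:haus}) and put
\[
S_\sigma(\Psi)=\sum_{q=1}^\infty\varphi(q)\,\Hc(F_q),
\qquad\text{where}\qquad
F_q=\bigcup_{\ba\,:\,q\mid\ha}B(\bv_\ba,\ra)\subset\R^n .
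\]

\begin{theorem}\label{t2}
Let $0<\sigma<1$.
\begin{itemize}
\item[(i)] If $S_\sigma(\Psi)<\infty$, then $\cH^{n-1+\sigma}(W_n(\Psi))=0$.
\item[(ii)] If $S_\sigma(\Psi)=\infty$, then $\dim W_n(\Psi)\ge n-1+\sigma$.
If moreover $n=2$, then $\cH^{1+\sigma}(W_2(\Psi))=\infty$.
\end{itemize}
If $\Psi$ has infinite support, then, with the convention $\sup\emptyset=0$,
\[
\dim W_n(\Psi)=n-1+\sup\{\sigma\in(0,1):S_\sigma(\Psi)=\infty\}.
\]
\end{theorem}

For $n\ge3$ the dependence on $\bx$ in Theorem~\ref{t1} cannot be avoided. By
a \emph{cone} we mean a Borel subset of $[0,\infty)^{n-1}$ invariant under
multiplication by positive scalars.

\begin{theorem}\label{t3}
Up to sets of measure zero, the sets $W_n(\Psi)$ are exactly the sets
\[
\bigcup_{i=1}^n\{\bx\in[0,1]^n:(x_j)_{j\ne i}\in U_i\},
\]
where $U_1,\dots,U_n$ are cones. In particular, for $n\ge3$ every number in
$[0,1]$ is the measure of some $W_n(\Psi)$.
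\end{theorem}

The direct analogue of the Duffin--Schaeffer criterion holds away from the
coordinate hyperplanes, and this restriction is sharp. Write
$d_\ba=\gcd(a_1,\dots,a_n)$ and consider
\begin{equation}\label{e:DS}
\sum_{\ba\in\cA}\frac{\varphi(d_\ba)}{d_\ba}\,\frac{\Psi(\ba)}{\ha}.
\end{equation}

\begin{corollary}\label{c1}
If \eqref{e:DS} converges, then $|W_n^*(\Psi)|=0$. If it diverges and $\Psi$
is supported on $\{\ba:\min a_i\ge\ve\ha\}$ for some $\ve>0$, then
$|W_n^*(\Psi)|=1$. On the other hand, for any positive function
$\omega(h)\to0$ there is a $\Psi$ supported on
$\{\ba:\min a_i\ge\omega(\ha)\ha\}$ such that \eqref{e:DS} diverges and
$|W_n(\Psi)|=0$.
\end{corollary}

When $\Psi(\ba)=\psi(\ha)$ we write $W_n(\psi)$, as in \cite{BDKL}. For
monotonic $\psi$ the next statement is due to the authors of that paper.

\begin{corollary}\label{c2}
Let $\psi:\N\to[0,\infty)$ be arbitrary and let $n-1<s<n$. Then
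\[
|W_n(\psi)|=\begin{cases}0,&\sum_{h=1}^\infty h^{n-2}\psi(h)<\infty,\\[1ex]
1,&\sum_{h=1}^\infty h^{n-2}\psi(h)=\infty,\end{cases}
\]
and
\[
\cH^s(W_n(\psi))=\begin{cases}
0,&\sum_{h=1}^\infty\psi(h)^{s-(n-1)}h^{3n-2-2s}<\infty,\\[1ex]
\infty,&\sum_{h=1}^\infty\psi(h)^{s-(n-1)}h^{3n-2-2s}=\infty.\end{cases}
\]
\end{corollary}

For the wave equation we obtain the following.

\begin{corollary}\label{c3}
For almost every $\bd\in(0,1]^n$, the estimate \eqref{e:apriori} holds if and
only if $\Sigma_\Psi(\bd)<\infty$.
\end{corollary}

One case is left undecided. For $n\ge3$ and a general $\Psi$ we find the
dimension of $W_n(\Psi)$, but not always its Hausdorff measure at that
dimension. We also note that the examples constructed for Theorem~\ref{t3}
and Corollary~\ref{c1} use unbounded functions $\Psi$.

\section{Proof of Theorem~\ref{t1}}\label{s:t1}

\subsection{Preliminary reductions}\label{s:red}

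Let $\cF_q$ be the set of non-negative rationals whose reduced denominator
is $q$. Suppose that $b/\ha\in\cF_q$. Then $q\mid\ha$ and $b=b_0\ha/q$ with
$\gcd(b_0,q)=1$. A prime dividing both $b_0$ and $\ha$ divides $\ha/q$, so
$\gcd(\ba,b)=1$ if and only if $\gcd(\ha/q,\ba)=1$. Hence $\bx$ has a solution
of \eqref{e:main} with $b/\ha=\xi\in\cF_q$ exactly when $\xi^2\in E_q(\bx)$,
and a coprime one exactly when $\xi^2\in E_q^*(\bx)$. Moreover,
\begin{equation}\label{e:own}
I_\ba(\bx)\subset E^*_{\ha}(\bx)\subset E_{\ha}(\bx).
\end{equation}
In view of these facts, the arguments of this section apply word for word
to the starred objects, and we omit the stars.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] For $\theta\ge1$, replacing $\Psi$ by $\Psi/\theta$ reduces
$|E_q(\bx)|$ by a factor of at most $\theta$.
\item[(ii)] Let $\Psi^H$ equal $\Psi$ where $\ha\ge H$ and $0$ elsewhere. If
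$\Sigma_\Psi(\bx)<\infty$, then $\Sigma_{\Psi^H}(\bx)\to0$ as $H\to\infty$.
If $S_\sigma(\Psi)<\infty$, then $S_\sigma(\Psi^H)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each shrunken interval lies in a component of the union of the shrunken
intervals. The original interval then lies in the concentric $\theta$-fold
dilate of that component.

(ii) By \eqref{e:own}, the set $E_q(\bx)$ formed with $\Psi^H$ has measure at
most $\sum_{h\ge H}|E_h(\bx)|$, which tends to $0$. Now apply dominated
convergence to the sum over $q$. The same proof works for $S_\sigma$.
\end{proof}

We may assume that $\ra\le1$ for all $\ba$. To see this, replace $\ra$ by
$\min(\ra,1)$. If finitely many values change, then neither $W_n(\Psi)$ nor
the convergence of our series is affected. If infinitely many change, then
the series diverge both before and after the replacement, by
\eqref{e:own}, and $W_n(\Psi)$ can only decrease.

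Next, let $\Psi_i$ be the restriction of $\Psi$ to $\cA_i=\{\ba:a_i=\ha\}$.
Then $W_n(\Psi)=\bigcup_iW_n(\Psi_i)$, and each of our series diverges for
$\Psi$ if and only if it diverges for some $\Psi_i$. So we may assume that
$\Psi$ is supported on $\cA_1$. Writing $\bx=(x,\bz)$ with
$\bz\in[0,\infty)^{n-1}$, we then have
\[
E_q(x,\bz)=x+G_q(\bz),\qquad\text{where}\qquad G_q(\bz)=E_q(0,\bz).
\]
For $0<y\le1$ it is clear that
\begin{equation}\label{e:scale}
yG_q(\bz)\subset G_q(y\bz),
\end{equation}
while for $y\ge1$ Lemma~\ref{l:basic}(i) gives $|G_q(y\bz)|\ge|G_q(\bz)|$.
The function $\Sigma_\Psi$ is lower semicontinuous. Therefore
\begin{equation}\label{e:cone}
U=\{\bz:\Sigma_\Psi(0,\bz)=\infty\}\quad\text{is a cone.}
\end{equation}
When $n=2$, a cone contains either all positive numbers or none. Thus the
last assertion of Theorem~\ref{t1} follows from the first.

\subsection{The case of convergence}

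Let $\bz\in[0,1]^{n-1}\setminus U$. If $(x,\bz)\in W_n(\Psi)$, then for every
$H$ there are $q$ and $\xi\in\cF_q$ with $x\in\xi^2-G_q(\bz)$, where $G_q$ is
formed with $\Psi^H$. Necessarily $\xi^2\le n+1$, which leaves
$\ll\varphi(q)$ choices for $\xi$. The set of such $x$ therefore has measure
$\ll\Sigma_{\Psi^H}(0,\bz)$, and this tends to $0$ by
Lemma~\ref{l:basic}(ii). By Fubini's theorem, almost no $\bx$ with
$\Sigma_\Psi(\bx)<\infty$ lies in $W_n(\Psi)$.

\subsection{The case of divergence: Auxiliary lemmas}\label{s:aux}

Given sets $T_q\subset(0,n)$, define
\[
\Lambda=\{(x,y)\in(0,1)^2:\text{ for infinitely many $q$ there is }
\xi\in\cF_q\text{ with }\xi^2\in x+yT_q\}.
\]
The divergence case will be deduced from the following statement.

\begin{proposition}\label{p:leb}
If the $T_q$ are Borel sets with $\sum\varphi(q)|T_q|=\infty$, then
$|\Lambda|=1$.
\end{proposition}

By M\"obius inversion, an interval $Y\subset[0,\infty)$ contains
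$\varphi(q)|Y|+O(d(q))$ elements of $\cF_q$, where $d(q)=o(\varphi(q))$ is the
number of divisors of $q$. Hence, for each interval $X\subset[\ve,1]$ of
positive length and all $q\ge q_0(X)$,
\begin{equation}\label{e:equi}
\#\{\xi\in\cF_q:\xi^2\in X+t\}\asymp\varphi(q)|X|
\qquad\text{uniformly for }0\le t\le n .
\end{equation}
The implied constants do not depend on $X$.

For a pair $q,q'$, possibly equal, put $L=\lcm(q,q')$,
$R=qq'/\gcd(q,q')^2$ and
\[
P(u)=P_{q,q'}(u)=\exp\Big(\sum_{p\mid R,\ p>u}\frac1p\Big)\qquad(u>0).
\]
This function is non-increasing and $P(L)=1$. By Mertens' theorem,
\begin{equation}\label{e:mertens}
\frac{P(u)}{P(D)}\ll\frac{\log(2+D)}{\log(2+u)}\ll1+\log\frac Du
\qquad(0<u\le D).
\end{equation}
The next lemma is the count behind the overlap estimate of Pollington and
Vaughan \cite{PV}. We include the proof because we need all ranges of $t$
and also the case $q=q'$.

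\begin{lemma}\label{l:count}
For $t>0$, let $M(q,q';t)$ be the number of $(\xi,\xi')\in\cF_q\times\cF_{q'}$
with $\xi^2\le n+1$ and $0<|\xi-\xi'|\le t$. Then
\[
M(q,q';t)\ll t\,\varphi(q)\varphi(q')\,P(tL).
\]
\end{lemma}

\begin{proof}
We have $\xi-\xi'=j/L$ with $0<|j|\le tL$, so we may assume that $tL\ge1$. For
fixed $j$ it suffices to count pairs of elements of $\Z/L\Z$ of orders $q$
and $q'$ with difference $j$. By the Chinese remainder theorem this count is
a product over $p\mid L$. Suppose that $p^\alpha\|q$ and $p^\beta\|q'$.

If $\alpha\ne\beta$, that is if $p\mid R$, the local factor is $0$ when
$p\mid j$ and $\varphi(p^{\min(\alpha,\beta)})$ otherwise. If $\alpha=\beta$, it
is $p^\alpha(1-1/p)$ when $p\mid j$ and $p^\alpha(1-2/p)$ otherwise. So the
count is at most
\[
\frac{\varphi(q)\varphi(q')}{L}\,\frac{R}{\varphi(R)}\,g(|j|),
\qquad\text{where}\qquad
g(j)=\mathbf 1_{\gcd(j,R)=1}\,\frac{j}{\varphi(j)}.
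\]
The function $g$ is multiplicative and $0\le g(j)\le d(j)$. For such
functions and $u\ge1$, \cite[Theorem~14.2]{Kou} gives the first of the
inequalities
\[
\sum_{j\le u}g(j)\ll u\exp\Big(\sum_{p\le u}\frac{g(p)-1}{p}\Big)
\ll u\exp\Big(-\sum_{p\mid R,\ p\le u}\frac1p\Big).
\]
Take $u=tL$ and use $R/\varphi(R)\ll\exp(\sum_{p\mid R}1/p)$.
\end{proof}

The deep arithmetic input is the bilinear estimate of Koukoulopoulos and
Maynard \cite[Proposition~5.4]{KM}. We quote it from
\cite[Proposition~1.8]{HVW}, where we take $\psi(q)=qm_q$.

\begin{lemma}[Koukoulopoulos--Maynard]\label{l:KM}
Let $\cQ\subset\N$ be finite and let $m_q\ge0$ satisfy
\begin{equation}\label{e:block}
1\le\sum_{q\in\cQ}\varphi(q)m_q\le2 .
\end{equation}
Put $D=D(q,q')=L\max(m_q,m_{q'})$. For $t\ge1$, let $\mathcal E_t$ be the set
of $(q,q')\in\cQ^2$ with $D\le t$ and $\sum_{p\mid R,\,p\ge t}1/p\ge10$. Then
\[
\sum_{(q,q')\in\mathcal E_t}\varphi(q)m_q\,\varphi(q')m_{q'}\ll\frac1t .
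\]
\end{lemma}

As in \cite{KM}, it follows that
\begin{equation}\label{e:KM}
\sum_{q,q'\in\cQ}\varphi(q)m_q\,\varphi(q')m_{q'}\,P(D)\ll1 ,
\end{equation}
where terms with $m_qm_{q'}=0$ are omitted. Indeed, for a given pair let
$j\ge0$ be the least integer such that $2^j\ge D$ and
$\sum_{p\mid R,\,p\ge2^j}1/p<10$. If $j=0$ or $2^{j-1}<D$, then $P(D)\ll1$.
Otherwise the pair lies in $\mathcal E_{2^{j-1}}$, and $P(D)\ll j$ by Mertens'
theorem. So the sum is $\ll1+\sum_jj2^{-j}$.

\subsection{Estimates for the first moment and the pairwise intersections}

We begin the proof of Proposition~\ref{p:leb}. Put $m_q=|T_q|$. After
shrinking the sets $T_q$ we may assume that $\varphi(q)m_q\le1$, with the
series still divergent. Split $\N$ into consecutive finite blocks
$\cQ_1,\cQ_2,\dots$ satisfying \eqref{e:block}. Fix $0<\ve<1$, let
$\Omega=[\ve,1]^2$, and define
\[
N_k(x,y)=\sum_{q\in\cQ_k}\#\{\xi\in\cF_q:\xi^2\in x+yT_q\}.
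\]

\subsubsection{The first moment}

Let $X\times Y\subset\Omega$ be a rectangle. Substituting $x=\xi^2-ys$ and
using \eqref{e:equi}, we find that for all sufficiently large $k$
\begin{equation}\label{e:first}
\int_{X\times Y}N_k=\sum_{q\in\cQ_k}\int_Yy\int_{T_q}
\#\{\xi\in\cF_q:\xi^2\in X+ys\}\,ds\,dy\asymp|X\times Y| .
\end{equation}
The implied constants do not depend on the rectangle.

\subsubsection{The pairwise intersections}

Let $\xi\in\cF_q$ and $\xi'\in\cF_{q'}$ be distinct. The equations
\[
\xi^2=x+ys,\qquad \xi'^2=x+ys'
\]
define an injective change of variables $(x,y)\mapsto(s,s')$ on $\Omega$, and
\[
dx\,dy=\frac{y^2}{|s-s'|}\,ds\,ds'.
\]
If $s\in T_q$ and $s'\in T_{q'}$, then $\xi^2,\xi'^2\in[\ve,n+1]$, and so
\[
0<|\xi-\xi'|=\frac{y|s-s'|}{\xi+\xi'}\le\ve^{-1/2}|s-s'| .
\]
By Lemma~\ref{l:count} and the monotonicity of $P$, the total contribution
of the distinct pairs $(\xi,\xi')\in\cF_q\times\cF_{q'}$ to $\int_\Omega N_k^2$
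is at most
\begin{equation}\label{e:pair}
\int_{T_{q'}}\int_{T_q}\frac{M(q,q';\ve^{-1/2}|s-s'|)}{|s-s'|}\,ds\,ds'
\ll\varphi(q)\varphi(q')\int_{T_{q'}}\int_{T_q}P(L|s-s'|)\,ds\,ds'.
\end{equation}

The shape of the sets can now be eliminated. By symmetry suppose that
$m_q\ge m_{q'}>0$, so that $D=Lm_q$. Since $P$ is non-increasing, the inner
integral is largest when $T_q$ is an interval centred at $s'$. Thus, by
\eqref{e:mertens},
\[
\int_{T_q}P(L|s-s'|)\,ds\le\frac{2m_q}{D}\int_0^DP(u)\,du\ll m_qP(D).
\]
Hence \eqref{e:pair} is $\ll\varphi(q)m_q\,\varphi(q')m_{q'}P(D)$. The pairs
with $\xi=\xi'$ contribute $\int_\Omega N_k$. By \eqref{e:KM} and
\eqref{e:first} we conclude that
\begin{equation}\label{e:second}
\int_\Omega N_k^2\ll1\qquad\text{for all sufficiently large }k .
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{t1}}

We combine the global bound \eqref{e:second} with the local estimate
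\eqref{e:first}. That such a combination gives full measure, with no
zero--one law, is a principle of Beresnevich, Hauke and Velani \cite{BHV}.
In our setting there is a short direct argument.

Fix $k_0$ and let $Z$ be the set of points of $\Omega$ at which $N_k=0$ for all
$k\ge k_0$. Let $V\subset\Omega$ be a finite disjoint union of rectangles. By
\eqref{e:first}, the Cauchy--Schwarz inequality and \eqref{e:second}, for
large $k$ we have
\[
|V|\ll\int_VN_k=\int_{V\setminus Z}N_k\ll|V\setminus Z|^{1/2}.
\]
Letting $V$ approximate $Z$ in measure gives $|Z|=0$. Since $k_0$ and $\ve$
are arbitrary, Proposition~\ref{p:leb} follows.

For $\bz\in[0,1]^{n-1}$ we now take
\begin{equation}\label{e:Tq}
T_q=G_q(\bz)\cap(0,\infty)\subset(0,n).
\end{equation}
The intervals making up $G_q(\bz)$ have non-negative centres. Together with
\eqref{e:scale}, this gives
\begin{equation}\label{e:link}
G_q(\bz)\subset T_q\cup(-T_q)\cup\{0\},\qquad\text{and}\qquad
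(x,y)\in\Lambda\ \Longrightarrow\ (x,y\bz)\in W_n(\Psi).
\end{equation}
If $\bz\in U$, then Proposition~\ref{p:leb} applies, and $(x,y\bz)\in W_n(\Psi)$
for almost all $(x,y)\in(0,1)^2$. By Fubini's theorem and \eqref{e:cone}, for
almost every $y\in(0,1)$ the set $W_n(\Psi)$ contains almost all of
$[0,1]\times(U\cap[0,y]^{n-1})$. Letting $y\to1$ completes the proof of
Theorem~\ref{t1}.

\section{Proof of Theorem~\ref{t2}}\label{s:t2}

\subsection{Hausdorff measures and content}\label{s:haus}

The content $\Hc(A)$ is the infimum of $\sum(\diam D_j)^\sigma$ over all
countable covers of $A$ by sets $D_j$. The measure $\cH^\sigma(A)$ is the limit
of the same infimum when the diameters are required to tend to zero
uniformly. The two vanish on the same sets. We use two results from
\cite[Theorems~8.8 and~7.7]{Mat}.

\begin{itemize}
\item \emph{Frostman's lemma.} A bounded Borel set $A\subset\R^n$ carries a
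compactly supported measure $\nu$ of total mass $\gg\Hc(A)$ such that
$\nu(B(\bv,r))\le r^\sigma$ for every ball.
\item \emph{The slicing inequality.} If $A\subset\R\times\R^{n-1}$ and
$\cH^{n-1+\sigma}(A)<\infty$, then $\cH^\sigma\{x:(x,\bz)\in A\}<\infty$ for
almost every $\bz$.
\end{itemize}

We also need two lemmas. Throughout, $0<\sigma<1$.

\begin{lemma}\label{l:merge}
If $A$ is a union of balls, then in the definition of $\Hc(A)$ we may
require that each of these balls lies in a single $D_j$.
\end{lemma}

\begin{proof}
Start with a cover by open convex sets and pass to the connected components
of their union. The diameter of a component is at most the sum of the
diameters of its constituents, and $t\mapsto t^\sigma$ is subadditive.
\end{proof}

The next lemma is a form of the mass transference principle for contents
due to He \cite{He}. We give a proof by the net measure method of Falconer
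\cite{Fal94}.

\begin{lemma}\label{l:content}
Let $J=[\frac12,1)$ and $c>0$. Let $O_1,O_2,\dots\subset\R$ be open sets such
that $\Hc(O_j\cap X)\ge c|X|$ for all $j$ and all intervals $X\subset J$. Then
$\cH^\sigma(J\cap\bigcap_jO_j)=\infty$.
\end{lemma}

\begin{proof}
Let $\cM$ be defined like $\Hc$, using only covers by half-open dyadic
intervals. Then $\cM(Y)=|Y|^\sigma$ for dyadic $Y$. Let $V$ be an open set
containing $J\cap\bigcap O_j$. Call a dyadic interval $Y\subset J$ \emph{light}
if $\cM(V\cap Y)<|Y|^\sigma$.

We claim that if $Y$ is light, then for every $j$ there is a light interval
whose closure lies in $O=O_j\cap\operatorname{int}Y$. Suppose not. Cover
$V\cap Y$ by disjoint dyadic intervals $X_i\subset Y$ with
$\sum|X_i|^\sigma<|Y|^\sigma$. Write $O$ as a disjoint union of dyadic intervals
$Y'$ with closures in $O$. If $Y'$ is not contained in any $X_i$, then the
$X_i$ inside $Y'$ cover $V\cap Y'$. As $Y'$ is not light, we may replace them
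by $Y'$ without increasing the sum. This gives a cover of $O$ by disjoint
dyadic intervals $Z_i\subset Y$ with $\sum|Z_i|^\sigma<|Y|^\sigma$. In particular
$\lambda=|Y|-\sum|Z_i|>0$. For any $N$, the set $Y\setminus\bigcup_{i\le N}Z_i$
has finitely many components, of total length at least $\lambda$, and each
later $Z_i$ lies in one of them. Applying the hypothesis to the interiors of
these components gives $\sum_{i>N}|Z_i|^\sigma\ge c\lambda$. This is impossible
for large $N$, and the claim follows.

If a light interval existed, the claim would give a nested sequence of light
intervals shrinking to a point of $J\cap\bigcap O_j$. They would eventually
lie inside $V$, which is absurd. So no interval is light.

Now let $V$ be the union of a cover of $J\cap\bigcap O_j$ by open intervals
$B_i$ of length at most $2^{-k}$. Each $B_i$ has $\cM(B_i)\ll|B_i|^\sigma$ and
meets at most two of the $2^{k-1}$ dyadic subintervals of $J$ of length
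$2^{-k}$. Hence $\sum|B_i|^\sigma\gg2^{k(1-\sigma)}$, which tends to infinity.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}. The case of convergence}

Suppose that $S_\sigma(\Psi)<\infty$, and form the sets $F_q$ with $\Psi^H$ for a
large $H$. Cover $F_q$ as in Lemma~\ref{l:merge} by sets $D_j$ of diameters
$r_j\le1$ with $\sum r_j^\sigma\le2\Hc(F_q)$. We may assume that each $D_j$
contains one of the balls, and we let $\bv_j$ be the centre of that ball.

If $\bx\in[0,1]^n$, $\xi^2\in I_\ba(\bx)$ and $B(\bv_\ba,\ra)\subset D_j$, then
$|\bv_j\cdot\bx-\xi^2|\ll r_j$. Since $\bv_j$ has a coordinate equal to $1$, the
points $\bx\in[0,1]^n$ satisfying this inequality can be covered by
$\ll r_j^{1-n}$ balls of radius $r_j$. There are $\ll\varphi(q)$ relevant
$\xi\in\cF_q$. Therefore
\[
\cH_\infty^{n-1+\sigma}(W_n(\Psi))\ll S_\sigma(\Psi^H),
\]
which tends to $0$ by Lemma~\ref{l:basic}(ii). This proves (i).

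\subsection{Proof of Theorem~\ref{t2}. The case of divergence}

We first prove the Hausdorff analogue of Proposition~\ref{p:leb}.

\begin{proposition}\label{p:haus}
If the sets $T_q\subset(0,n)$ are open and $\sum\varphi(q)\Hc(T_q)=\infty$, then
$\cH^\sigma\{x:(x,y)\in\Lambda\}=\infty$ for almost every $y\in(0,1)$.
\end{proposition}

\begin{proof}
Let $\nu_q$ be a Frostman measure on $T_q$, of mass $m_q$. After scaling down,
we may assume that $\varphi(q)m_q\le1$ and $\sum\varphi(q)m_q=\infty$. Form blocks
$\cQ_k$ satisfying \eqref{e:block}. For $y\in(0,1)$ and $\xi\in\cF_q$, let
$\mu_\xi$ be the restriction to $J=[\frac12,1)$ of the image of $\nu_q$ under
$s\mapsto\xi^2-ys$. It vanishes unless $\frac12\le\xi^2\le n+1$. In the sums
below, $\xi$ and $\xi'$ run over the fractions in this range with denominators
in $\cQ_k$. Put $\mu^k=\sum_\xi\mu_\xi$. By \eqref{e:equi}, for each interval
$X\subset J$ of positive length and all sufficiently large $k$,
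\begin{equation}\label{e:muX}
\mu^k(X)\asymp|X| .
\end{equation}

Fix $\tau\in(\sigma,1)$ and put
\[
A_k(y)=\sum_{\xi\ne\xi'}\iint|x-x'|^{-\tau}\,d\mu_\xi(x)\,d\mu_{\xi'}(x').
\]
For real $\alpha\ne0$ we have $\int_0^1|\alpha-y\beta|^{-\tau}dy\ll|\alpha|^{-\tau}$
uniformly in $\beta$, as one sees by treating $|\beta|\le|\alpha|/2$ and
$|\beta|>|\alpha|/2$ separately. Also $|\xi^2-\xi'^2|\ge|\xi-\xi'|$. By
Lemma~\ref{l:count} and \eqref{e:mertens} with $D=L$,
\[
M(q,q';t)\ll t\,(1+|\log t|)\,\varphi(q)\varphi(q').
\]
Splitting dyadically according to the size of $|\xi-\xi'|$, we obtain
\[
\int_0^1A_k(y)\,dy\ll\sum_{q,q'\in\cQ_k}m_qm_{q'}
\sum_{\substack{\xi\in\cF_q,\ \xi'\in\cF_{q'}\\ \xi\ne\xi'}}|\xi-\xi'|^{-\tau}
\ll\sum_{q,q'\in\cQ_k}\varphi(q)m_q\,\varphi(q')m_{q'}\ll1 .
\]
By Fatou's lemma, for almost every $y$ there is a finite $A$ such that
$A_k(y)\le A$ for infinitely many $k$. Fix such a $y$ and consider only these
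$k$.

Let $O_j$ be the union of the open sets $\xi^2-yT_q$ over $q\ge j$ and
$\xi\in\cF_q$. Fix $j$ and an interval $X\subset J$, and let $\lambda\ge1$. Restrict
each $\mu_\xi$ to the set of $x\in X$ where
\[
\sum_{\xi'\ne\xi}\int|x-x'|^{-\tau}\,d\mu_{\xi'}(x')\le\lambda,
\]
and let $\mu'$ be the sum of these restrictions. For large $k$ it is carried by
$O_j\cap X$. Its mass is at least $\mu^k(X)-A/\lambda$. By \eqref{e:muX} this is
$\gg|X|$ if $\lambda$ is chosen large in terms of $A$ and $X$, and then $k$ is
large.

Put $r_0=\lambda^{-1/(\tau-\sigma)}$, and let $B$ be an interval of length $r$ with
$\mu'(B)>0$. It contains a point retained for some $\xi$. So if $r\le r_0$, then
\[
\mu'(B)\le\mu_\xi(B)+\lambda r^\tau\le(r/y)^\sigma+r^\sigma .
\]
For $r>r_0$, apply \eqref{e:muX} to a fixed partition of $J$ into intervals of
length at most $r_0$. This gives $\mu'(B)\ll\min(r,1)\le r^\sigma$ for large $k$,
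uniformly in $B$. It follows that $\Hc(O_j\cap X)\gg y^\sigma|X|$, with a constant
independent of $j$ and $X$. Lemma~\ref{l:content} completes the proof.
\end{proof}

\begin{lemma}\label{l:fibre}
If $\sum\varphi(q)\Hc(E_q(\bx))=\infty$ for all $\bx$ in a subset of $[0,1]^n$ of
positive outer measure, then $\cH^{n-1+\sigma}(W_n(\Psi))=\infty$.
\end{lemma}

\begin{proof}
As in \S\ref{s:red}, we may assume that $\ra\le1$ and that $\Psi$ is supported
on $\cA_1$. Suppose that the measure is finite. By the slicing inequality
there is a null Borel set $N$ such that the fibre of $W_n(\Psi)$ over each
$\bz\notin N$ has finite $\cH^\sigma$-measure. By Fubini's theorem, almost every
$\bz$ satisfies $y\bz\notin N$ for almost all $y\in(0,1)$. Choose such a
$\bz\in[0,1]^{n-1}$ with $\sum\varphi(q)\Hc(G_q(\bz))=\infty$, and define $T_q$ by
\eqref{e:Tq}. By \eqref{e:link} and Proposition~\ref{p:haus}, the fibre over
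$y\bz$ has infinite measure for almost all $y$, a contradiction.
\end{proof}

We now prove (ii), with the reductions of \S\ref{s:red} in force. Suppose that
$S_\sigma(\Psi)=\infty$. First let $n=2$ and $0<z\le1$. If a set $D$ contains
several of the intervals $I_\ba(0,z)$, then the corresponding balls
$B(\bv_\ba,\ra)$ lie in a set of diameter at most $(2/z)\diam D$. By
Lemma~\ref{l:merge},
\[
\Hc(F_q)\le(2/z)^\sigma\,\Hc(G_q(z)).
\]
So Lemma~\ref{l:fibre} gives $\cH^{1+\sigma}(W_2(\Psi))=\infty$.

For general $n$ we use Kaufman's energy proof of Marstrand's projection
theorem. Let $0<\tau<\sigma$, let $\nu_q$ be a Frostman measure on $F_q$ of mass
$m_q\gg\Hc(F_q)$, and discard those $q$ with $F_q$ empty. Put
\[
e_q(\bx)=\iint|(\bv-\bw)\cdot\bx|^{-\tau}\,d\nu_q(\bv)\,d\nu_q(\bw).
\]
The sets $F_q$ are uniformly bounded and $\tau<\sigma<1$, so
\[
\int_{[0,1]^n}e_q(\bx)\,d\bx\ll\iint|\bv-\bw|^{-\tau}\,d\nu_q\,d\nu_q\ll m_q .
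\]
By the Cauchy--Schwarz inequality, $\int_Zm_q^2/e_q\gg|Z|^2m_q$ for each
measurable $Z\subset[0,1]^n$. Hence $\sum\varphi(q)m_q^2/e_q(\bx)$ cannot be bounded
on a set of positive measure, and it diverges almost everywhere.

If $\bx$ lies in the unit ball, the map $\bv\mapsto\bv\cdot\bx$ takes $F_q$ into
$E_q(\bx)$. At least half the mass of the image of $\nu_q$ lies at points where
its $\tau$-potential is at most $2e_q(\bx)/m_q$. A set $D$ containing such a
point has mass at most $(2e_q(\bx)/m_q)(\diam D)^\tau$. Therefore
\[
\cH^\tau_\infty(E_q(\bx))\ge\frac{m_q^2}{4e_q(\bx)} .
\]
Lemma~\ref{l:fibre} now gives $\cH^{n-1+\tau}(W_n(\Psi))=\infty$. Letting
$\tau\to\sigma$ proves (ii).

The dimension formula follows from (i) and (ii) once we know that
$\dim W_n(\Psi)\ge n-1$ when $\Psi$ has infinite support. We may assume that
the support meets $\cA_1$ in an infinite set. For fixed $\bz$ and $\ba\in\cA_1$,
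the points $(b/\ha)^2-\bv_\ba\cdot(0,\bz)$ are $O(1/\ha)$-dense in $[0,1]$. So the
fibre of $W_n(\Psi)$ over $\bz$ contains a countable intersection of dense open
subsets of $[0,1]$, and is non-empty by Baire's theorem. Thus $W_n(\Psi)$
projects onto $[0,1]^{n-1}$, as required.

\section{Proof of Theorem~\ref{t3}}\label{s:t3}

By Theorem~\ref{t1} and \eqref{e:cone}, every $W_n(\Psi)$ has the stated form.
For the converse, note that $W_n(\max_i\Psi_i)=\bigcup_iW_n(\Psi_i)$ for any
functions $\Psi_1,\dots,\Psi_n$. So it suffices, given a cone $U$, to construct
$\Psi$ supported on $\cA_1$ such that for almost all $\bz\in[0,1]^{n-1}$ the
series $\Sigma_\Psi(0,\bz)$ diverges exactly when $\bz\in U$. The last assertion
of the theorem then follows on taking $U=\{z_1<cz_2\}$ with $0<c<\infty$, or
$U$ empty or everything.

\subsection{Reduction to a problem about projections}

A \emph{pattern} is a finite set $K\subset\R^{n-1}$ together with a radius
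$\eta\in(0,1]$. Its \emph{shadow} is the function
\[
\kappa(\bz)=\Big|\bigcup_{\bw\in K}B(\bw\cdot\bz,\eta)\Big|,\qquad\bz\in[0,1]^{n-1}.
\]
Translating $K$ does not change $\kappa$, so we may assume that
$K\subset[0,\infty)^{n-1}$. For a large prime $h$ and each $\bw\in K$, put
\[
\ba=\big(h,\lfloor\sqrt{hw_1}\rfloor,\dots,\lfloor\sqrt{hw_{n-1}}\rfloor\big)
\in\cA_1,\qquad\Psi(\ba)=\eta h .
\]
Then $h\ra=\eta$ and $h\,\bv_\ba\cdot(0,\bz)=\bw\cdot\bz+O_K(h^{-1/2})$. Hence
$h|G_h(\bz)|\to\kappa(\bz)$ uniformly as $h\to\infty$.

Given a sequence of patterns with shadows $\kappa_j$, we carry out this
construction with increasing primes $h_j$, chosen so that the errors are at
most $2^{-j}$, and put $\Psi=0$ elsewhere. Then $G_1(\bz)$ is bounded, and
$G_q(\bz)$ is empty unless $q=1$ or $q$ is one of the $h_j$. So
$\Sigma_\Psi(0,\bz)$ diverges if and only if $\sum_j\kappa_j(\bz)$ does. It remains
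to find patterns for which this happens, almost everywhere, exactly on $U$.

The existence of sets with prescribed projections is a theorem of Falconer
\cite{Fal86}. We give a direct construction, based on the binary digit
construction of Besicovitch sets used by Keich \cite{Kei}.

\subsection{Polyhedral cones}

\begin{lemma}\label{l:poly}
Let $C=\{\bz:\bl_i\cdot\bz>0\text{ for }1\le i\le r\}$, where the vectors $\bl_i$
are non-zero. There are patterns whose shadows $\kappa^k$ satisfy
$\liminf_k\kappa^k(\bz)>0$ for $\bz\in C\cap[0,1]^{n-1}$, and $\kappa^k(\bz)\to0$ for
almost all $\bz\in[0,1]^{n-1}\setminus C$.
\end{lemma}

\begin{proof}
Let $\be=(1,\dots,1)/(n-1)$, and scale the $\bl_i$ so that
$|\bl_i\cdot\bz|\le\be\cdot\bz\le1$ on $[0,1]^{n-1}$. Take $\eta=2^{-rk}$ and
\[
K=\Big\{\sum_{i=1}^r2^{-(i-1)k}\sum_{j=1}^k\epsilon_{ij}\,2^{-j}
\Big(\bl_i+\big(1-\tfrac jk\big)\be\Big):\ \epsilon_{ij}\in\{0,1\}\Big\}.
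\]
For fixed $\bz$ put $c_{ij}=2^{-j}(\bl_i+(1-j/k)\be)\cdot\bz$. The sums
$\sum_j\epsilon_{ij}c_{ij}$ lie in $[-2,2]$.

Suppose that $\gamma=\min_i\bl_i\cdot\bz>0$. Then $c_{ij}\ge2c_{i,j+1}$ and
$c_{ik}\ge\gamma2^{-k}$. So for each $i$ the $2^k$ sums $\sum_j\epsilon_{ij}c_{ij}$ are
$\gamma2^{-k}$-separated. Require $\bw\cdot\bz$ to lie in a given interval of length
$2\eta$. Once the digits with first index less than $i$ are fixed, the $i$th
sum is confined to an interval of length $O(2^{-k})$, which leaves $O(1/\gamma)$
choices. Thus the $2^{rk}$ intervals $B(\bw\cdot\bz,\eta)$ overlap with multiplicity
$O_r(\gamma^{-r})$, and $\kappa^k(\bz)\gg_r\gamma^r$.

Suppose instead that $\bl_i\cdot\bz<0$ for some $i$. Put
\[
\theta=1+\frac{\bl_i\cdot\bz}{\be\cdot\bz}\in[0,1),\qquad j_0=\lfloor\theta k\rfloor .
\]
Then $c_{ij}=2^{-j}(\theta-j/k)\,\be\cdot\bz$, so
\[
\sum_{j>j_0}|c_{ij}|\le\sum_{j>j_0}2^{-j}\,\frac{j-j_0}{k}=\frac{2^{1-j_0}}{k}.
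\]
Fix the digits with first index less than $i$, and also
$\epsilon_{i1},\dots,\epsilon_{ij_0}$. This can be done in $2^{(i-1)k+j_0}$ ways, and it
confines $B(\bw\cdot\bz,\eta)$ to an interval of length
$\ll2^{-(i-1)k}(2^{-j_0}/k+2^{-k})$. Hence
$\kappa^k(\bz)\ll1/k+2^{-(1-\theta)k}\to0$. The remaining $\bz$ lie on finitely many
hyperplanes.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t3}}

All sets here are intersected with $[0,1]^{n-1}$. Let $C$ be as in
Lemma~\ref{l:poly} and let $\zeta>0$. Choosing first an integer $M$ and then $k$
large, we can arrange that $M\kappa^k>1$ on $C$ and $M\kappa^k<\zeta$ off $C$, apart
from a set of measure less than $\zeta$.

For each $j$, approximate $U$ to within measure $2^{-j}$ by a finite union of
such cones $C$. For each of them, list the corresponding pattern $M$ times,
with $\zeta$ sufficiently small. This gives a finite list of patterns whose
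shadows have sum greater than $1$ on $U$ and less than $2^{-j}$ off $U$, apart
from a set of measure less than $2^{1-j}$. Concatenate these lists. By the
Borel--Cantelli lemma, the sum of all the shadows diverges almost everywhere
on $U$ and converges almost everywhere off $U$. This proves Theorem~\ref{t3}.

\section{Proofs of the corollaries}\label{s:cor}

\subsection{Proof of Corollary~\ref{c1}}

Let $\lambda$ be the product of counting measure on $\Q/\Z$ and Lebesgue measure
on $\R$. Put
\[
\Gamma_\ba=\{b/\ha\bmod1:\gcd(b,d_\ba)=1\},\qquad
Z_\ba(\bx)=\Gamma_\ba\times I_\ba(\bx).
\]
By the first paragraph of \S\ref{s:red},
\[
\Sigma_\Psi^*(\bx)=\lambda\Big(\bigcup_\ba Z_\ba(\bx)\Big),\qquad\text{while}\qquad
m_\ba:=\lambda(Z_\ba(\bx))=2\,\frac{\varphi(d_\ba)}{d_\ba}\,\frac{\Psi(\ba)}{\ha}.
\]
So the convergence assertion follows from Theorem~\ref{t1}.

Now let $\ba\ne\ba'$ satisfy $\min a_i\ge\ve\ha$ and $\min a_i'\ge\ve h_{\ba'}$. Put
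$h_0=\ha/d_\ba$ and $h_0'=h_{\ba'}/d_{\ba'}$. Observe that $\Gamma_\ba$ consists of the
$\xi\in\Q/\Z$ for which $h_0\xi$ has order $d_\ba$. If $\ba$ and $\ba'$ are parallel,
then $h_0=h_0'$ and $d_\ba\ne d_{\ba'}$, so $\Gamma_\ba\cap\Gamma_{\ba'}=\emptyset$.

Suppose that they are not parallel. The map $\xi\mapsto(h_0\xi,h_0'\xi)$ has a kernel
of size $\gcd(h_0,h_0')$, so
\[
\#(\Gamma_\ba\cap\Gamma_{\ba'})\le\gcd(h_0,h_0')\,\varphi(d_\ba)\varphi(d_{\ba'}).
\]
For some $i$, the fractions $a_i/\ha$ and $a_i'/h_{\ba'}$ differ by at least
$1/\lcm(h_0,h_0')$. Their squares then differ by at least $2\ve/\lcm(h_0,h_0')$.
Integrating first in $x_i$, we get
\[
\int_{[0,1]^n}|I_\ba(\bx)\cap I_{\ba'}(\bx)|\,d\bx
\le\frac{4\ra\rho_{\ba'}\lcm(h_0,h_0')}{2\ve}.
\]
In both cases, therefore,
$\int\lambda(Z_\ba(\bx)\cap Z_{\ba'}(\bx))\,d\bx\le m_\ba m_{\ba'}/(2\ve)$.

If \eqref{e:DS} diverges, then for each $H$ we can choose a finite set of $\ba$ in
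the support of $\Psi$ with $\ha\ge H$ and $M_H:=\sum m_\ba\ge1$. Summing over pairs
from this set, put
\[
V_H(\bx)=M_H^{-2}\sum_{\ba,\ba'}\lambda(Z_\ba(\bx)\cap Z_{\ba'}(\bx)).
\]
Then $\int V_H\le1+1/(2\ve)$, and $\Sigma^*_{\Psi^H}(\bx)\ge1/V_H(\bx)$ by the
Cauchy--Schwarz inequality. By Fatou's lemma, $\liminf_HV_H(\bx)<\infty$ for almost
every $\bx$. For such $\bx$ the quantity $\Sigma^*_{\Psi^H}(\bx)$ does not tend to $0$,
so $\Sigma^*_\Psi(\bx)=\infty$ by Lemma~\ref{l:basic}(ii). Theorem~\ref{t1} gives
$|W_n^*(\Psi)|=1$.

For the last assertion, choose increasing primes $h_j>8^j$ with
$\omega(h_j)\le4^{-j}$ for $j\ge1$. Put
\[
\Psi(h_j,k,\dots,k)=2^{-j}h_j\qquad\text{for}\qquad
4^{-j}h_j<k\le4^{-j}h_j+2^j,
\]
and $\Psi=0$ elsewhere. These vectors have $d_\ba=1$, and each $j$ contributes $1$ to
\eqref{e:DS}. However, $|(k/h_j)^2-16^{-j}|\le3\cdot2^{-j}/h_j$ for these $k$, so
$|E_{h_j}(\bx)|\ll2^{-j}/h_j$. Since $E_1(\bx)$ is bounded and all other $E_q(\bx)$ are
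empty, $\Sigma_\Psi(\bx)<\infty$ everywhere. By Theorem~\ref{t1}, $|W_n(\Psi)|=0$.

\subsection{Proof of Corollary~\ref{c2}}

Put $\sigma=s-(n-1)$. There are $\ll h^{n-1}$ vectors of height $h$, and
$\sum_{q\mid h}\varphi(q)=h$. Hence
\[
\Sigma_\Psi(\bx)\ll\sum_hh^{n-2}\psi(h),\qquad
S_\sigma(\Psi)\ll\sum_hh^n\Big(\frac{\psi(h)}{h^2}\Big)^\sigma
=\sum_h\psi(h)^{s-(n-1)}h^{3n-2-2s}.
\]
The two convergence statements follow from Theorems~\ref{t1} and~\ref{t2}.

Suppose that $\sum h^{n-2}\psi(h)=\infty$. Restrict $\Psi$ to the vectors with
$a_1=h$ and $h/2\le a_i\le h$ for $i\ge2$. Since $d_\ba\mid a_2$, for each $h$ we have
\[
\sum_\ba\frac{\varphi(d_\ba)}{d_\ba}\gg h^{n-2}\sum_{h/2\le a_2\le h}
\frac{\varphi(a_2)}{a_2}\gg h^{n-1}.
\]
So \eqref{e:DS} diverges, and Corollary~\ref{c1} gives $|W_n(\psi)|=1$.

Finally suppose that $\sum h^n(\psi(h)/h^2)^\sigma=\infty$. We may assume that
$\psi(h)\le h^2$. Put $\tilde\psi(h)=h^2(\psi(h)/h^2)^\sigma$, and let $\tilde E_q(\bx)$
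be the corresponding sets, whose intervals have radii $\ra^\sigma$. By the case just
proved and Theorem~\ref{t1}, $\sum\varphi(q)|\tilde E_q(\bx)|=\infty$ almost everywhere.
Cover $E_q(\bx)$ as in Lemma~\ref{l:merge} by intervals $D_j$, which we may take to
have length $\ll1$. Then $\tilde E_q(\bx)$ is covered by the
$|D_j|^\sigma$-neighbourhoods of the $D_j$. Hence
$|\tilde E_q(\bx)|\ll\Hc(E_q(\bx))$, and Lemma~\ref{l:fibre} gives
$\cH^s(W_n(\psi))=\infty$.

\subsection{Proof of Corollary~\ref{c3}}

Discard the null set of $\bd$ for which $\ba^2\cdot\bd=b^2$ for some $\ba\in\cA$ and
$b\in\Z$. Discard also the exceptional sets of Theorem~\ref{t1} for the functions
$\Psi/j$, $j\in\N$. If $\Sigma_\Psi(\bd)<\infty$, then \eqref{e:main} has only finitely
many solutions at $\bd$, so \eqref{e:lower} holds for some $c>0$. If
$\Sigma_\Psi(\bd)=\infty$, then $\Sigma_{\Psi/j}(\bd)=\infty$ for every $j$ by
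Lemma~\ref{l:basic}(i). Hence $\bd\in W_n(\Psi/j)$ for every $j$, and \eqref{e:lower}
fails for every $c>0$.

\end{document}
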